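\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

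\begin{document}

\title[Periodic slabs for every coupling constant]
{Periodic equilibrium slabs with screened Coulomb interaction: the exact range of the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary sets in $\R^3$ of surface tension plus a screened Coulomb energy of strength $\g$. Fall obtained doubly periodic slabs which bifurcate from a flat slab in the direction $\cos t_1+\cos t_2$, for $\g$ in a bounded interval. We show, for every screening rate, that such a branch exists if and only if $\g$ exceeds an explicit threshold and differs from four resonant values. The branch is always $C^1$, and it is real analytic except possibly for countably many pairs of parameters. At the four resonant values we find branches with a mixed direction. Widely spaced modulated lamellae exist for every $\g$ above the threshold.
\end{abstract}

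\maketitle

\section{Introduction and main results}

This paper concerns periodic stationary sets in $\R^3$, under a volume constraint, of the energy
\[
|\partial\Om|+\frac{\g}{2}\int_\Om\int_\Om G_\ka(|x-y|)\,dx\,dy,\qquad G_\ka(r)=\frac{e^{-\ka r}}{r},
\]
where $\ka,\g>0$. It is a sharp interface model for diblock copolymers and activator-inhibitor systems, see \cite{Mur}. Following Fall \cite{Fall}, we call a possibly unbounded set $\Om$ of class $C^2$ an \emph{equilibrium pattern} if
\[
\cH_\Om(x):=H_{\partial\Om}(x)+\g\int_\Om G_\ka(|x-y|)\,dy
\]
is constant on $\partial\Om$. Here $H_{\partial\Om}$ is the sum of the principal curvatures, positive for a ball.

We look for slabs
\[
\Om_\vp=\{(t,z)\in\R^2\times\R:\ |z|<\vp(t)\}.
\]
Fix $\alpha\in(0,1)$ and let $\cR$ be the group of the eight symmetries of the square $[-1,1]^2$. We write $C^{j,\alpha}_{p,\cR}$ for the $2\pi\Z^2$-periodic, $\cR$-invariant functions in $C^{j,\alpha}(\R^2)$. By a \emph{branch} we mean a continuous map $s\mapsto(\la_s,v_s)$ from an interval $(-s_0,s_0)$ to $(0,\infty)\times C^{2,\alpha}_{p,\cR}$ with the following properties. We have $\int_{[-\pi,\pi]^2}v_s\cos t_j\,dt=0$ for $j=1,2$, the functions
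\[
\vp_s(t)=\la_s+s\bigl(\cos t_1+\cos t_2+v_s(t)\bigr)
\]
are positive, the curve $s\mapsto(\la_s,\vp_s)$ is $C^1$, and
\begin{equation}\label{eq:branch}
\cH_{\Om_{\vp_s}}\equiv\cH_{\Om_{\la_s}}=\frac{2\pi\g}{\ka^2}\bigl(1-e^{-2\ka\la_s}\bigr).
\end{equation}
(The last expression corrects the value of $\cH_{\Om_\la}$ printed in the arXiv version of \cite{Fall}.) The branch is \emph{analytic} if $s\mapsto(\la_s,v_s)$ is real analytic.

By \cite[Theorem 1.1]{Fall}, there is a smooth branch with $v_0=0$ whenever
\begin{equation}\label{eq:Fall}
\g_*:=\frac1{2\pi}\Bigl(\frac1\ka-\frac1{\sqrt{\ka^2+1}}\Bigr)^{-1}<\g<\frac{(\ka^2+1)^{3/2}}{2\pi}.
\end{equation}
This interval is nonempty only if $\ka\sqrt{\ka^2+1}<1$, that is $\ka<0.786\ldots$. For larger $\g$, the number of zero eigenvalues of the linearized operator is left open in \cite{Fall}. We know of no later improvement, and \eqref{eq:Fall} is the range quoted in the recent paper \cite{FF}.

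The linearization of $\vp\mapsto\cH_{\Om_\vp}$ at a constant $\la$ multiplies $e^{ik\cdot t}$ by $2\pi\g\,\s_\la(|k|^2)$, where
\begin{equation}\label{eq:sigma}
\s_\la(x)=\frac{x}{2\pi\g}+\frac{1+e^{-2\la\sqrt{\ka^2+x}}}{\sqrt{\ka^2+x}}-\frac{1-e^{-2\la\ka}}{\ka}.
\end{equation}
For $\g>\g_*$ let $\la_*=\la_*(\ka,\g)$ be the unique solution of $\s_\la(1)=0$. Let $\cN=\{2,4,5,8,9,10,13,\dots\}$ be the set of integers $n\ge2$ which are sums of two squares. We show in Lemma \ref{lem:res} that for each $n\in\cN$ there is exactly one $\g=\g_n(\ka)>\g_*$ for which $\s_{\la_*}(n)=0$. These \emph{resonant values} satisfy $\g_2<\g_4<\g_5<\dots\to\infty$. Our main result is the following.

\begin{Theorem}\label{th:main}
Let $\ka,\g>0$.
\begin{itemize}
\item[(i)] A branch with $v_0=0$ exists if and only if
\[
\g>\g_*\qquad\text{and}\qquad\g\notin\{\g_2,\g_4,\g_5,\g_9\}.
\]
It satisfies $\la_0=\la_*$. It can be chosen so that, for some integer $N\ge1$, the pair $(\la_s,v_s)$ is a real analytic function of $|s|^{1/N}$ for $s\ge0$ and for $s\le0$.
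\item[(ii)] For $n\in\cN\setminus\{2,4,5,9\}$ there are bounded sets $\cK_n\subset(0,\infty)$, without accumulation points in $(0,\infty)$, with the following property. The branch in {\rm(i)} is analytic, and unique near $s=0$, unless $\g=\g_n(\ka)$ and $\ka\in\cK_n$ for some $n$.
\end{itemize}
\end{Theorem}

Part (ii) leaves out at most countably many pairs $(\ka,\g)$. For these pairs we prove only the regularity stated in (i), and we do not decide whether the branch is $C^\infty$ in $s$.

At the four values excluded in (i), bifurcation still takes place, but in another direction.

\begin{Theorem}\label{th:mixed}
Let $\ka>0$ and $\g=\g_n$ with $n\in\{2,4,5,9\}$. Then there is a branch with $\la_0=\la_*$ for which $v_0$ is a nonzero multiple of $\sum_{k\in\Z^2,\,|k|^2=n}\cos(k\cdot t)$. For $n=2$ and $n=4$ there are two such branches, and both are analytic.

Consequently, for every $\ka>0$, a branch exists if and only if $\g>\g_*$.
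\end{Theorem}

We turn to the lamellae $\cL^\e_\vp=\Om_\vp+\e^{-1}\Z\,(0,0,1)$, which were constructed in \cite[Theorem 1.2]{Fall} under \eqref{eq:Fall}. The interaction between the layers destroys the resonances, so no value of $\g$ has to be excluded.

\begin{Theorem}\label{th:lam}
Let $\ka>0$ and $\g>\g_*$. For every sufficiently small $\e>0$ there is a real analytic curve $s\mapsto(\la_{\e,s},v_{\e,s})\in(0,\infty)\times C^{2,\alpha}_{p,\cR}$, $|s|<s_\e$, such that $\psi_{\e,s}=\la_{\e,s}+s(\cos t_1+\cos t_2+v_{\e,s})$ satisfies
\[
\cH_{\cL^\e_{\psi_{\e,s}}}\equiv\cH_{\cL^\e_{\la_{\e,s}}}.
\]
Moreover $v_{\e,s}$ is orthogonal to $\cos t_1$ and $\cos t_2$, $v_{\e,0}=0$, and $\la_{\e,0}\to\la_*$ as $\e\to0$.
\end{Theorem}

Let us comment on the proof. The function $\s_\la$ turns out to be strictly convex. Hence the Crandall--Rabinowitz argument of \cite{Fall} works for every nonresonant $\g>\g_*$. The main work is at $\g=\g_n$, where the dimension of the kernel is unbounded in $n$. We reduce the problem to a critical point of a quotient of two quartic forms on the kernel. The Hessian at this point has no fixed sign, and we cannot exclude that it is singular. We prove instead that the fourth order terms have a definite sign for all $\ka$ and all $n\ge8$ (Proposition \ref{prop:key}). Together with some facts on lattice points on circles, this shows that the critical point is isolated and has odd degree.

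Related bifurcation results are those of Ren and Wei \cite{RW} for wriggled lamellae in the diblock copolymer problem, of Frank \cite{Frank} and De Regibus, Grossi and Musso \cite{DGM} for balls in unscreened models, and of Foghem and Fall \cite{FF} for cylinders in the present model. For the minimality of flat lamellae see \cite{Reg}.

The slabs of Theorem \ref{th:mixed} are analogues of the Wilton ripples of capillary-gravity waves \cite{Wil,RS,TJ}. Creedon \cite{Cre} treated all $1:K$ resonances of the Kawahara equation at fixed parameters, where the kernel is two-dimensional. Our scalings of the reduced equation are the usual ones in that theory. The use of a gradient structure together with real analytic geometry at a multiple eigenvalue goes back to B\"ohme \cite{Boh}.

\section{Preliminaries and notation}

We put $\theta=1/(2\pi\g)$. For $x\ge0$ and a given $\la>0$ we write
\[
\mu_x=\sqrt{\ka^2+x},\qquad E_x=e^{-2\la\mu_x},\qquad B_x=\mu_xE_x,\qquad J_x=2(E_0+E_x).
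\]
If $k$ is a vector, $\mu_k$ stands for $\mu_{|k|^2}$, and likewise for $E_k$ and $B_k$. Note that $\mu_x$ is concave in $x$ and convex in $\sqrt x$. For $g(r,z)=\frac1{2\pi}G_\ka(\sqrt{|r|^2+z^2})$ we have the classical formula (see \cite[Section 2]{Fall})
\begin{equation}\label{eq:Fourier}
\int_{\R^2}g(r,z)\,e^{-ik\cdot r}\,dr=\frac{e^{-|z|\mu_k}}{\mu_k}.
\end{equation}

The scalar product $\langle u,v\rangle$ is the mean of $uv$ over $[-\pi,\pi]^2$. A function $u\in C^{0,\alpha}_{p,\cR}$ has real Fourier coefficients $\hat u_k$, constant on each $\cR$-orbit in $\Z^2$. Let $\cC_n=\{k\in\Z^2:|k|^2=n\}$, and let $V_n$ consist of those $u$ whose coefficients are supported in $\cC_n$. Thus
\[
V_1=\R\phi,\qquad\phi:=\sum_{k\in\cC_1}e^{ik\cdot t}=2(\cos t_1+\cos t_2).
\]
A \emph{square} is the set of the four images of a nonzero vector under the rotations in $\cR$. Every orbit in $\cC_n$ consists of one or two squares. For $n<25$ the set $\cC_n$ has at most one orbit.

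\begin{Lemma}\label{lem:lattice}
{\rm(i)} If $p,q\in\cC_n$, then $y=|p-q|^2$ is even and $y\ne n$. If $p,q$ lie in different orbits, then $y\ge10$ and $|n-y|\ge5$.

{\rm(ii)} If $n\ge5$, no three vectors of $\cC_1\cup\cC_n$ have sum zero.

{\rm(iii)} Let $n\ge8$, and consider triples $p,q,r\in\cC_n$ with $|p+q+r|=1$. No such triple lies in a single orbit. If two such triples meet a common orbit, then their three orbits are the same, counted with multiplicity.
\end{Lemma}

\begin{proof}
(i) We have $y=2n-2p\cdot q$, and $y\ne n$ because $\Z^2$ contains no equilateral triangle. Let $p,q$ be in different orbits. Write $p-q=ja$ and $p+q=j'a^\perp$ with $a\in\Z^2$ primitive and $j,j'\in\Z$. Since $q$ is the mirror image of $p$ in the line $\R a^\perp$, we have $|a|^2\notin\{1,2\}$. Also $|a|^2\notin\{3,6\}$ and $4\nmid|a|^2$. So the odd part of $|a|^2$ is at least $5$. It divides $y=j^2|a|^2$ and $4n=(j^2+j'^2)|a|^2$, which gives the claim.

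(ii) Two of the three vectors have the same length. If they lie in $\cC_1$, the squared length of their sum is $0$, $2$ or $4$. If they lie in $\cC_n$, it is even and different from $n$.

(iii) In a single orbit, two of the three vectors would belong to one square. Their sum would have length $0$, $\sqrt{2n}$ or $2\sqrt n$, and none of these lies in $[\sqrt n-1,\sqrt n+1]$.

For the second claim we may therefore assume $n\ge25$, and that the triples are $p,q,r$ and $p,q',r'$. The sum of two vectors of a triple has length in $[\frac45\sqrt n,\frac65\sqrt n]$, so the angle between them lies in $(\frac\pi2,\frac{3\pi}4)$. Hence we can label the vectors so that $q,q'$ lie on one side of $\R p$ and $r,r'$ on the other. The angle $\vartheta$ between $q+q'$ and $r+r'$ is then the mean of the angles $\angle(q,r)$ and $\angle(q',r')$, so $\sin^2\vartheta>\frac12$. The vector $(q-q')+(r-r')$ has length at most $2$, while $q-q'\perp q+q'$ and $r-r'\perp r+r'$. Projecting it on $r+r'$ gives $|q-q'|\sin\vartheta\le2$. Thus $|q-q'|^2<8$, and in the same way $|r-r'|^2<8$. We conclude by (i).
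\end{proof}

We use the curve selection lemma \cite{Loj}. It states that if $x_0$ lies in the closure of a semianalytic set $A\subset\R^d$, then there is a real analytic curve $c:[0,\delta)\to\R^d$ with $c(0)=x_0$ and $c((0,\delta))\subset A$.

\begin{Lemma}\label{lem:curve}
Let $\beta$ be a real analytic map from a neighborhood of $(0,w_0)$ in $\R\times\R^d$ to $\R^d$. Assume that $w_0$ is an isolated zero of $\beta(0,\cdot)$ with nonzero Brouwer degree. Then there is a continuous curve $w(s)$ with $w(0)=w_0$ and $\beta(s,w(s))=0$ for small $|s|$. For some $N$, it is analytic in $|s|^{1/N}$ for $s\ge0$ and for $s\le0$.
\end{Lemma}

\begin{proof}
By homotopy invariance of the degree, $(0,w_0)$ lies in the closure of each of the sets $\{\beta=0,\ \pm s>0\}$. Select an analytic curve in each of them, and change its parameter $\tau$ analytically so that $s=\pm\tau^N$.
\end{proof}

The next lemma replaces the usual nondegeneracy assumption. No condition is imposed on the numbers $m_i$.

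\begin{Lemma}\label{lem:degree}
Let
\[
P(w)=\sum_im_iw_i^2+P_3(w)-\sum_{i,j}c_{ij}w_i^2w_j^2,\qquad w\in\R^d,
\]
where $m_i\in\R$ and $c_{ij}=c_{ji}>0$. Assume that $P_3$ is a sum of cubic monomials, no two of which share a variable, and none of which is a multiple of some $w_i^3$. Let $Q=q_0+\sum q_iw_i^2$ with $q_0,q_i>0$. Then $0$ is an isolated zero of $\nabla(P/Q^2)$, and its degree is odd.
\end{Lemma}

\begin{proof}
By the curve selection lemma, $P/Q^2$ vanishes at all its critical points near $0$. Let $w$ be such a point, so that $P(w)=0$ and $\nabla P(w)=0$. Put $I=\{i:m_i\ne0\}$. For a monomial $T$ of $P_3$ (including its coefficient), let $d_T$ be its degree in the variables indexed by $I$. If $w_i$ occurs in $T$ with exponent $a_i\ge1$, then $w_i\partial_iP(w)=0$ reads
\begin{equation}\label{eq:mono}
a_iT(w)=-2w_i^2\Bigl(m_i-2\sum_jc_{ij}w_j^2\Bigr).
\end{equation}
If $d_T=0$, this gives $T(w)\ge0$. If $d_T\ge2$, it gives $w_i^2\le C|T(w)|$ for the variables of $T$ indexed by $I$. Then $|T(w)|\le C|w|\,|T(w)|$, so $T(w)=0$ when $w$ is small.

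Let $\omega_i=2$ for $i\in I$ and $\omega_i=1$ otherwise. Then
\[
0=\sum_i\omega_iw_i\partial_iP-4P=\sum_T(d_T-1)T(w)-2\sum_{i,j}(\omega_i+\omega_j-2)c_{ij}w_i^2w_j^2.
\]
Every term on the right is nonpositive, so all of them vanish. Hence $w_i=0$ for $i\in I$, and $T(w)=0$ for every $T$. Now $P(w)=0$ forces $w=0$.

For the degree we adapt the standard proof of Borsuk's theorem. For almost every $\e\in\R^d$, the function $F_\e=P/Q^2+\sum\e_iw_i^2$ has only nondegenerate critical points. Indeed, fix a set $A$ of indices and apply Sard's theorem to $w\mapsto(\partial_iF_0/2w_i)_{i\in A}$ on $(\R\setminus\{0\})^A$. For almost all $(\e_i)_{i\in A}$, the restriction of $F_\e$ to this set has countably many critical points, all nondegenerate. At each of them the full Hessian determinant is a nonzero polynomial in the remaining $\e_i$.

For small generic $\e$, the degree is therefore congruent mod $2$ to the number of critical points of $F_\e$ in a fixed small ball centered at $0$. Let $\iota$ be the involution which changes the sign of $w_i$ for each monomial $w_i^2w_j$ of $P_3$, and of two of the variables for each monomial with three distinct variables. Then $F_\e\circ\iota=F_\e$, so the critical points outside the fixed space of $\iota$ come in pairs. Those in the fixed space are the critical points of the restriction of $F_\e$. This restriction is even, since $P_3$ vanishes there. So they too come in pairs, apart from $0$, and the total is odd.
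\end{proof}

\section{Periodic slabs}

\subsection{The linearization and its resonances}
On both faces of $\Om_\vp$, the function $\theta\cH_{\Om_\vp}$ equals
\begin{equation}\label{eq:F}
\cF(\vp)(t)=-\theta\operatorname{div}\frac{\nabla\vp}{\sqrt{1+|\nabla\vp|^2}}+\int_{\R^2}\int_{\vp(t)-\vp(t-r)}^{\vp(t)+\vp(t-r)}g(r,z)\,dz\,dr .
\end{equation}
By \eqref{eq:Fourier} we have $\cF(\la)=(1-E_0)/\ka^2$, as stated in \eqref{eq:branch}. For $k_1+k_2+k_3+k_4=0$ we define
\begin{align*}
S(k_1,k_2)&=E_0+E_{k_1}+E_{k_2}+E_{k_1+k_2},\\
I(k_1,\dots,k_4)&=(k_1\cdot k_2)(k_3\cdot k_4)+(k_1\cdot k_3)(k_2\cdot k_4)+(k_1\cdot k_4)(k_2\cdot k_3),\\
A(k_1,\dots,k_4)&=-\theta I+\sum_{j=1}^4\mu_{k_j}-\sum_{j=2}^4\mu_{k_1+k_j}-\mu_0,\\
U(k_1,\dots,k_4)&=A+B_0+\sum_{j=1}^4B_{k_j}+\sum_{j=2}^4B_{k_1+k_j}.
\end{align*}
Here $S$ is symmetric in $k_1,k_2,-k_1-k_2$, and $I,A,U$ are symmetric in their four arguments.

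\begin{Lemma}\label{lem:expansion}
The map $\cF$ is real analytic from a neighborhood of the positive constants in $C^{2,\alpha}_{p,\cR}$ to $C^{0,\alpha}_{p,\cR}$. Its derivatives act on the Fourier modes $e_k=e^{ik\cdot t}$ by
\begin{gather*}
D\cF(\la)[e_k]=\s_\la(|k|^2)e_k,\qquad D^2\cF(\la)[e_{k_1},e_{k_2}]=-S(k_1,k_2)e_{k_1+k_2},\\
D^3\cF(\la)[e_{k_1},e_{k_2},e_{k_3}]=U(k_1,\dots,k_4)e_{-k_4}.
\end{gather*}
The operator $L_\la=D\cF(\la)$ is Fredholm of index zero.
\end{Lemma}

\begin{proof}
Write $u_\pm=u(t)\pm u(t-r)$. For $\vp=\la+u$, the double integral in \eqref{eq:F} is
\[
\cF(\la)+\sum_{j\ge1}\frac1{j!}\int_{\R^2}\bigl(\partial_z^{j-1}g(r,2\la)\,u_+^j-\partial_z^{j-1}g(r,0)\,u_-^j\bigr)\,dr .
\]
Cauchy's estimates on the discs $|z|\le|r|/2$ and $|z-z_0|\le|z_0|/4$, for real $z_0\ne0$, give
\begin{equation}\label{eq:Cauchy}
|\partial_z^{j-1}g(r,0)|\le\frac{j!\,C^j}{|r|^j}e^{-\ka|r|/2},\qquad
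|\partial_z^{j-1}g(r,z_0)|\le\frac{j!\,C^j}{|z_0|^j}e^{-\ka(|r|+|z_0|)/2}.
\end{equation}
Since $\|u_-\|_{C^{0,\alpha}}\le C|r|\,\|u\|_{C^{1,\alpha}}$, the series converges in the Banach algebra $C^{0,\alpha}$ for small $u$. The curvature term is clearly analytic, and its cubic part $\frac\theta2\operatorname{div}(|\nabla u|^2\nabla u)$ produces $-\theta I$.

The terms containing $u_+$ are computed from \eqref{eq:Fourier} and its $z$-derivatives. For those containing $u_-$ we use \eqref{eq:Fourier} at $z=0$, the identity $\partial_zg(r,0)=0$, and
\[
\int_{\R^2}(1-\cos k\cdot r)\,\partial_z^2g(r,0)\,dr=\mu_0-\mu_k .
\]
The last formula follows by differentiating \eqref{eq:Fourier} twice and letting $z\downarrow0$, by dominated convergence. It yields the remaining part of $A$, because
\[
\operatorname{Re}\prod_{j=1}^3(1-e^{-ik_j\cdot r})=\sum_{j=1}^4(1-\cos k_j\cdot r)-\sum_{j=2}^4\bigl(1-\cos(k_1+k_j)\cdot r\bigr).
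\]
Finally $L_\la+\theta\Delta$ is bounded on $C^{0,\alpha}_{p,\cR}$, so the Fredholm property follows from Schauder theory.
\end{proof}

We have $\s_\la(x)=\theta x+f(x)-(1-E_0)/\ka$, where
\begin{equation}\label{eq:Stieltjes}
f(x)=\frac{1+E_x}{\mu_x}=\int_0^\infty\frac{d\mathfrak m(\zeta)}{\mu_x^2+\zeta^2},\qquad d\mathfrak m=\frac2\pi(1+\cos2\la\zeta)\,d\zeta\ge0 .
\end{equation}
Hence $\s_\la$ is strictly convex on $[0,\infty)$. Moreover $\s_\la(0)=2E_0/\ka>0$ and $\partial_\la\s_\la(x)=-J_x<0$.

\begin{Lemma}\label{lem:res}
The equation $\s_\la(1)=0$ has a solution if and only if $\g>\g_*$, and this solution $\la_*$ is unique. For each $n\in\cN$ there is exactly one $\g_n>\g_*$ with $\s_{\la_*}(n)=0$. Both $\g_n$ and the corresponding $\la_*$ are analytic in $\ka$, and $\g_n$ increases strictly to $\infty$ with $n$. The kernel of $L_{\la_*}$ is $V_1\oplus V_n$ if $\g=\g_n$, and it is $V_1$ for all other $\g>\g_*$.
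\end{Lemma}

\begin{proof}
The equation reads $\theta=\vartheta(\la):=(1-E_0)/\ka-f(1)$. We have $\vartheta'=J_1>0$, $\vartheta(0)<0$ and $\vartheta(\infty)=1/\ka-1/\mu_1$. Thus $\g\mapsto\la_*$ is a decreasing bijection from $(\g_*,\infty)$ to $(\ov\la,\infty)$, where $\vartheta(\ov\la)=0$.

Fix $x>1$ and regard $\s_{\la_*}(x)=x\vartheta(\la_*)+f(x)-(1-E_0)/\ka$ as a function of $\la_*$. Its derivative is $xJ_1-J_x>0$. At $\ov\la$ it equals $f(x)-f(1)<0$. At infinity it tends to $x(\mu_0^{-1}-\mu_1^{-1})-(\mu_0^{-1}-\mu_x^{-1})$, which is positive by strict convexity of $\mu_x^{-1}$. This gives the existence, uniqueness and analyticity of $\g_n$, and shows that $\s_{\la_*}(n)>0$ exactly when $\g<\g_n$. At $\g=\g_n$, convexity gives $\s_{\la_*}(n')>0$ for $n'>n$, so $\g_n<\g_{n'}$. Finally $\s_{\la_*}(n)=0$ implies $\theta n<1/\ka$, so $\g_n\to\infty$.
\end{proof}

\subsection{Reduction at a resonance}\label{ss:red}
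In Sections \ref{ss:red}--\ref{ss:high} we fix $\g=\g_n$ and $\la=\la_*$, and we put
\[
\s=\s_{\la_*},\qquad\rho=\frac{J_n}{J_1}=\frac{E_0+E_n}{E_0+E_1}.
\]
Since $\s(1)=\s(n)=0$, we have, in terms of divided differences,
\begin{equation}\label{eq:h}
\s(x)=(x-1)(x-n)h(x),\quad h(x)=f[1,n,x],\quad\theta=-f[1,n],\quad h(0)=\frac{2E_0}{n\ka}.
\end{equation}
Replacing $f$ by $1/\mu_x$ in $\theta$ and $h$ gives
\[
\theta_0=\frac1{\mu_1\mu_n(\mu_1+\mu_n)},\qquad h_0(x)=\theta_0\,\frac{\mu_1+\mu_n+\mu_x}{\mu_x(\mu_1+\mu_x)(\mu_n+\mu_x)}.
\]
As $E_x/\mu_x$ is decreasing and convex,
\begin{equation}\label{eq:h0}
0\le\theta-\theta_0\le\frac{E_1}{\mu_1},\qquad h\ge h_0,\qquad B_0=\frac n2\ka^2h(0)\ge\frac{n\theta_0}2\,\frac{\ka}{\ka+\mu_1}.
\end{equation}
By \eqref{eq:Stieltjes}, $h(x)$ is the integral of $(\mu_x^2+\zeta^2)^{-1}$ against a positive measure. In particular $2h'^2\le hh''$ by the Cauchy--Schwarz inequality. Therefore
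\begin{equation}\label{eq:hprop}
h\text{ is decreasing},\qquad\mu_x^2h(x)\text{ is increasing},\qquad1/h\text{ is concave}.
\end{equation}

We write $\vp=\la_*+\tau+u$ with $\tau\in\R$ and $u$ of mean zero, and we solve $\cF(\vp)=\text{const}$. Let $\Pi$ be the orthogonal projection on $V=V_1\oplus V_n$. By the analytic implicit function theorem, the components of the equation with $k\notin\{0\}\cup\cC_1\cup\cC_n$ have a unique small solution $u=z+\psi(\tau,z)$, where $z=\Pi u$. Since every $L_\la$ is diagonal, $\psi=O(|z|^2)$. It remains to solve $\cG(\tau,z)=0$, where
\begin{equation}\label{eq:G}
\cG(\tau,z):=\Pi\cF(\vp)=L_{\la_*+\tau}z+\tfrac12\Pi D^2\cF(\la_*+\tau)[z,z]+O(|z|^3).
\end{equation}
Here $L_{\la_*+\tau}z=-\tau Jz+O(\tau^2|z|)$, and $J$ acts as $J_1$ on $V_1$ and as $J_n$ on $V_n$.

For a small solution there is a unique $\la$ with $\cF(\vp)=\cF(\la)$. It is an analytic function of the mean of $\cF(\vp)$, and $\la=\la_*+\tau+O(|z|^2)$. We shall find solutions of the form
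\begin{equation}\label{eq:ansatz}
z=s(\phi+w(s)),\qquad\tau=s^j\nu(s),\qquad w(s)\in V_n,\quad j\in\{1,2\},
\end{equation}
with $\nu,w$ continuous, and analytic in $|s|^{1/N}$ on each side of $0$. The product of such a function with $s$ is $C^1$. After replacing $s$ by $s/2$ we therefore obtain a branch with $\la_0=\la_*$ and $v_0=w(0)/2$. It is analytic if $\nu$ and $w$ are. Conversely, every branch with $\la_0=\la_*$ and $v_0=0$ gives zeros $(\tau,s(\phi+w))$ of $\cG$ with $\tau\to0$ and $w\to0$ as $s\to0$.

Now let $n\ge5$. By Lemma \ref{lem:lattice}(ii) the quadratic term in \eqref{eq:G} vanishes for every $\tau$. At $\tau=0$, the quadratic part $\psi_2$ of $\psi$ is $-\frac12L_{\la_*}^{-1}$ applied to the mean-free part of $D^2\cF[z,z]$. The cubic part of $\cG(0,z)$ is then
\[
\Pi\bigl(\tfrac16D^3\cF[z,z,z]+D^2\cF[z,\psi_2]\bigr)=\nabla\cW(z),
\]
where
\begin{gather}
\cW(z)=\frac1{24}\sum_{k_1+\dots+k_4=0}W(k_1,\dots,k_4)\,\hat z_{k_1}\hat z_{k_2}\hat z_{k_3}\hat z_{k_4},\notag\\
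W(k_1,\dots,k_4)=U(k_1,\dots,k_4)-\sum\frac{S(k_1,k_j)\,S(k_l,k_m)}{\s(|k_1+k_j|^2)}.\label{eq:W}
\end{gather}
The last sum runs over those of the three pairings $\{1,j\},\{l,m\}$ of $\{1,2,3,4\}$ for which $k_1+k_j\ne0$.

With $j=2$ in \eqref{eq:ansatz}, the map $s^{-3}\cG$ is analytic in $(s,\nu,w)$, and
\[
s^{-3}\cG=-\nu J(\phi+w)+\nabla\cW(\phi+w)+O(s).
\]
Put $\cJ(z)=\langle Jz,z\rangle$. For bounded $(\nu,w)$ and small $s$, the equation $\langle s^{-3}\cG,\phi+w\rangle=0$ determines an analytic function $\nu=\nu(s,w)$, with $\nu(0,w)=4\cW(\phi+w)/\cJ(\phi+w)$. What is left is the $V_n$-component of $s^{-3}\cG$. This is an analytic equation $\beta(s,w)=0$, and
\begin{equation}\label{eq:beta}
\beta(0,w)=\cJ(\phi+w)^2\,\nabla\cQ(w),\qquad\cQ(w):=\frac{\cW(\phi+w)}{\cJ(\phi+w)^2}.
\end{equation}
Every small zero of $\cG$ with $z\ne0$ satisfies $\tau=O(|z|^2)$, as one sees from $\langle\cG,z\rangle=0$. So every branch with $v_0=0$ comes from zeros of $\beta$ with $w\to0$. In particular, such a branch can exist only if $\nabla\cQ(0)=0$.

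\subsection{The four low resonances}

\begin{Proposition}\label{prop:low}
Let $n\in\{2,4,5,9\}$. Then no branch has $\la_0=\la_*$ and $v_0=0$, and the branches described in Theorem \ref{th:mixed} exist.
\end{Proposition}

\begin{proof}
In each case $V_n$ is spanned by $\phi_n=\sum_{k\in\cC_n}e_k$.

\emph{The cases $n=2,4$.} Take $j=1$ and $w=\omega\phi_n$ in \eqref{eq:ansatz}. Let $c=E_0+2E_1+E_4$ if $n=4$, and $c=2(E_0+2E_1+E_2)$ if $n=2$. By Lemma \ref{lem:expansion}, the analytic equation $s^{-2}\cG=0$ reduces at $s=0$ to
\[
J_1\nu+c\,\omega=0,\qquad J_n\nu\omega+c/2=0 .
\]
This system has exactly two solutions, with $\omega=\pm(2\rho)^{-1/2}$. Its Jacobian there is $-2J_nc\,\omega\ne0$, so we obtain two analytic branches. By \eqref{eq:G}, every small zero of $\cG$ with $z\ne0$ has $\tau=O(|z|)$. A branch with $v_0=0$ would thus give a solution of the system with $\omega=0$, and there is none.

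\emph{The cases $n=5,9$.} It suffices to prove $\nabla\cQ(0)\ne0$. Indeed, this excludes $v_0=0$. It also shows that $\cW/\cJ^2$ is a nonconstant analytic function on the projective line of $V$. Its maximum and its minimum are not both attained at the point $V_n$. Hence $\nabla\cQ$ has an isolated zero $w_0\ne0$ at which it changes sign, and Lemma \ref{lem:curve} applies.

By symmetry, the derivative of $\cQ$ at $0$ in the direction $\phi_n$ is a positive multiple of $W(\bfe_1,\bfe_1,\bfe_2,-2\bfe_1-\bfe_2)$ if $n=5$, and of $W(\bfe_1,\bfe_1,\bfe_1,-3\bfe_1)$ if $n=9$. Here $\bfe_1,\bfe_2$ is the standard basis. The denominators in \eqref{eq:W} are $\s(2)$ or $\s(4)$, and they are negative. So $W>A+B_0$, and we show that $A+B_0\ge0$.

For $n=5$,
\[
A=\theta+(\mu_3-3\mu_2+3\mu_1-\mu_0)-\frac12\int_2^3\Bigl(\frac1{\mu_x}-\frac1{\mu_{x+2}}\Bigr)dx .
\]
The third difference of $\mu_x$ is positive. The subtracted term is at most $1/(\mu_2\mu_4(\mu_2+\mu_4))$. This is at most $\theta_0$, because $\mu_2\mu_4\ge\mu_1\mu_5$ and $\mu_2+\mu_4\ge\mu_1+\mu_5$. Thus $A>0$.

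For $n=9$ put $\xi=(\mu_4+\mu_9)/(\mu_0+\mu_1)>1$. Then
\[
\frac A9=\theta-\frac1{\mu_1+\mu_4}+\frac1{\mu_0+\mu_9}
=\theta-\theta_0\cdot\frac{5-\xi}4\cdot\frac{2\mu_9}{\mu_4+\mu_9}\cdot\frac{2\mu_1(\mu_1+\mu_9)}{(\mu_1+\mu_4)(\mu_0+\mu_9)}.
\]
The last factor is at most $1$, since $\mu_1-\mu_0\le\mu_4-\mu_1$ and $\mu_0+\mu_9\ge2\mu_1$. The factor before it is at most $\frac65$. If $\ka\le1$, then $\xi\ge5/(1+\sqrt2)>2$, so $A>0$. If $\ka\ge1$, then $A\ge-\frac95\theta_0$, while \eqref{eq:h0} gives $B_0\ge\frac92(\sqrt2-1)\theta_0>\frac95\theta_0$.
\end{proof}

\subsection{The higher resonances}\label{ss:high}
Write $W(p,q)=W(p,-p,q,-q)$. Let $\epsilon(p,q)=\frac12$ if $q=\pm p$, and $\epsilon(p,q)=1$ otherwise. Four vectors of equal length with sum zero form two opposite pairs. Hence $\cW(\phi)=2\Lambda$ and $\cW(w)=\frac18\sum_{p,q\in\cC_n}K(p,q)\hat w_p^2\hat w_q^2$ for $w\in V_n$, where
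\begin{gather*}
\Lambda=\frac14\bigl(W(\bfe_1,\bfe_1)+2W(\bfe_1,\bfe_2)\bigr),\\
K(p,q)=\frac18\sum_{M\in\cR}\epsilon(p,Mq)\,W(p,Mq).
\end{gather*}
The following estimate is the heart of the paper. Its proof is given in Section \ref{s:app}.

\begin{Proposition}\label{prop:key}
Let $\ka>0$ and $n\in\cN$ with $n\ge8$. Then $K(p,q)<\rho^2\Lambda$ for all $p,q\in\cC_n$.
\end{Proposition}

\begin{Proposition}\label{prop:high}
Let $n\in\cN\setminus\{2,4,5,9\}$. For every $\ka>0$, the point $0$ is an isolated zero of $\nabla\cQ$ of odd degree.
\end{Proposition}

\begin{proof}
We have $\cQ(w)-\cQ(0)=P(w)/\cJ(\phi+w)^2$, where
\[
P(w)=\cW(\phi+w)-\cQ(0)\cJ(\phi+w)^2,\qquad\cJ(\phi+w)=4J_1+J_n\sum_{p\in\cC_n}\hat w_p^2 .
\]
Take the values of $\hat w$ on the orbits of $\cC_n$ as coordinates. We check the hypotheses of Lemma \ref{lem:degree}.

A sum of three vectors of $\cC_1$ has squared length $1$, $5$ or $9$, so $P$ has no linear part. A term $\hat w_p\hat w_q$ occurs only if $|p+q|\le2$, so the quadratic part is diagonal by Lemma \ref{lem:lattice}(i). A term $\hat w_p\hat w_q\hat w_r$ occurs only if $|p+q+r|=1$, so the cubic part has the required form by Lemma \ref{lem:lattice}(iii). The quartic part is $\frac18\sum_{p,q}(K(p,q)-\rho^2\Lambda)\hat w_p^2\hat w_q^2$, and its coefficients are negative by Proposition \ref{prop:key}.
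\end{proof}

\begin{Lemma}\label{lem:generic}
Let $n\in\cN\setminus\{2,4,5,9\}$. The set $\cK_n$ of those $\ka>0$ for which $D^2\cQ(0)$ is singular is bounded and has no accumulation point in $(0,\infty)$.
\end{Lemma}

\begin{proof}
The quadratic part of $P$ is $\frac12\sum_{k\in\cC_n}m_k\hat w_k^2$, with $m_k$ constant on orbits. For $k=(a,b)$ with $a\ge b\ge0$,
\[
m_k=W(k,\bfe_1)+W(k,\bfe_2)-2\rho\Lambda+
\begin{cases}
\frac12W(k,(-a,1),-\bfe_2,-\bfe_2)&\text{if }b=1,\\
W(k,(-b,-a),-\bfe_1,\bfe_2)&\text{if }a=b+1,\\
0&\text{otherwise.}
\end{cases}
\]
The first two cases do not overlap, because $n\ne5$. Each $m_k$ is analytic in $\ka$. So it suffices to show that $m_k/(8B_0)$ has a nonzero limit $m_k^\infty$ as $\ka\to\infty$.

By \eqref{eq:h0} we have $B_0\ge c\ka^{-3}$ for large $\ka$. Hence $\la_*=O(\ka^{-1}\log\ka)$, and $E_x/E_0\to1$ for each fixed $x$. Also $h(x)/h(0)\to1$ by \eqref{eq:hprop}. Next, \eqref{eq:h0} gives $\theta=\frac12\ka^{-3}+O(\ka^{-2}B_0)$. We expand $\mu_x$ in powers of $1/\ka$ and use the identities
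\[
\sum_{j=2}^4|k_1+k_j|^2=\sum_{j=1}^4|k_j|^2,\qquad\sum_{j=2}^4|k_1+k_j|^4=\sum_{j=1}^4|k_j|^4+4I .
\]
This gives $A=O(\ka^{-2}B_0)$. By \eqref{eq:h} and \eqref{eq:W} we conclude that
\begin{gather*}
\frac{W(k_1,\dots,k_4)}{8B_0}\to1+\sum_{j\ge2,\ k_1+k_j\ne0}\omega(|k_1+k_j|^2),\\
\omega(x):=\frac n{(x-1)(n-x)}=\frac n{n-1}\Bigl(\frac1{x-1}+\frac1{n-x}\Bigr).
\end{gather*}
Put
\[
\xi(c)=\omega(n+1+2c)+\omega(n+1-2c)=\frac n{n-1}\Bigl(\frac{2n}{n^2-4c^2}+\frac2{4c^2-1}\Bigr).
\]
Then $\xi(0)=-2$, and $0<\xi(c)\le\frac87(\frac12+\frac2{15})<\frac34$ for $2\le c\le\sqrt n$. If $b\ne1$ and $a\ne b+1$, then, since $\omega(2)>1$ and $\omega(4)>0$,
\[
m_k^\infty=\tfrac12-\tfrac12\omega(4)-2\omega(2)+\xi(a)+\xi(b)<0 .
\]
If $b=1$, we must add $\frac12(1+\omega(4))+\omega(n-1)$ to this expression. As $\omega(n-1)=\omega(2)$, we obtain
\[
m_k^\infty=1-\frac n{3(n+2)}+\xi(a)>0 .
\]
If $a=b+1$, we must add $1+\omega(2)+\omega(2a^2)+\omega(2b^2)$. In this case $n\ge13$, $b\ge2$ and $\omega(2a^2)+\omega(2b^2)>0$. So $m_k^\infty>\frac32-\frac{13}{54}-\frac{13}{11}>0$.
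\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:mixed}}
Given any branch, divide $\cF(\vp_s)-\cF(\la_s)=0$ by $s$ and let $s\to0$. This gives $L_{\la_0}(\frac12\phi+v_0)=0$, and hence $\s_{\la_0}(1)=0$. By Lemma \ref{lem:res}, $\g>\g_*$ and $\la_0=\la_*$.

Let $\g>\g_*$ be different from all $\g_n$. Then $L_{\la_*}$ has kernel $\R\phi$ and range $\phi^\perp$, and $\partial_\la L_\la\phi=-J_1\phi$ is not in this range. As in \cite{Fall}, we apply the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR} to $\cF(\la+u)-\cF(\la)$, here in its analytic form \cite[Theorem 8.3.1]{BT}. It gives an analytic branch with $v_0=0$, unique near $s=0$.

Let $\g=\g_n$ with $n\notin\{2,4,5,9\}$. By \eqref{eq:beta} and Proposition \ref{prop:high}, Lemma \ref{lem:curve} applies to $\beta$ with $w_0=0$. By Section \ref{ss:red} we obtain a branch with $v_0=0$ and the regularity stated in (i). If $\ka\notin\cK_n$, then $D_w\beta(0,0)$ is invertible. The implicit function theorem then shows that the branch is analytic and unique near $s=0$.

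The four remaining values of $\g$ are covered by Proposition \ref{prop:low}. \qed

\section{Periodic lamellae and proof of Theorem \ref{th:lam}}

By symmetry, $\theta\cH_{\cL^\e_\vp}$ is given on all faces by the same function $\cF^\e(\vp)$. It is obtained from \eqref{eq:F} by replacing $g(r,z)$ with $\sum_{j\in\Z}g(r,z+j/\e)$. By \eqref{eq:Cauchy}, $\cF^\e$ is analytic near the constants $\la\in(0,\frac1{2\e})$, and its linearization is again Fredholm of index zero. By \eqref{eq:Fourier} the eigenvalues are $\s^\e_\la(|k|^2)$, where
\[
\s^\e_\la(x)=\s_\la(x)+\frac{2(\cosh2\la\ka-1)}{\ka(e^{\ka/\e}-1)}+\frac{2(\cosh2\la\mu_x+1)}{\mu_x(e^{\mu_x/\e}-1)}.
\]
For small $\e$, the function $\la\mapsto\s_\la^\e(1)$ has a simple zero $\la_\e$, with $\la_\e\to\la_*$. Let $\delta_\e>0$ be the value of the second term at $\la_\e$. The third term is $o(\delta_\e)$ uniformly in $x\ge1$. Thus $J_1(\la_\e-\la_*)=\delta_\e(1+o(1))$.

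The eigenvalues which are nonzero for the single slab remain nonzero for small $\e$, since they tend to infinity with $|k|$, uniformly in $\e$. If $\g=\g_n$, then in addition
\[
\s^\e_{\la_\e}(n)=-J_n(\la_\e-\la_*)+\delta_\e+o(\delta_\e)=(1-\rho+o(1))\,\delta_\e>0,
\]
because $\rho<1$. So for every $\g>\g_*$ and small $\e$, the kernel of $D\cF^\e(\la_\e)$ is $V_1$. The analytic Crandall--Rabinowitz theorem applied to $\cF^\e(\la+u)-\cF^\e(\la)$ completes the proof. \qed

\section{Appendix: Proof of Proposition \ref{prop:key}}\label{s:app}

We keep the notation of Section \ref{ss:red}, with $n\ge8$. We put $\eta=n/\mu_n^2$, $\Gamma=n^2\theta_0\eta$ and
\[
d(m)=2\mu_m-\mu_0-\mu_{2m}=\frac{2m^2}{(\mu_0+\mu_m)(\mu_m+\mu_{2m})(\mu_0+\mu_{2m})}.
\]
Let $p,q\in\cC_m$ with $m\in\{1,n\}$, and write $y=|p-q|^2=2m(1-\varsigma)$. By \eqref{eq:W},
\begin{equation}\label{eq:split}
W(p,q)=A_m(y)+\bigl(2B_0+4B_m+B_y+B_{4m-y}\bigr)+\bigl(T_m(y)+T_m(4m-y)\bigr),
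\end{equation}
where
\begin{gather*}
A_m(y)=2d(m)-\theta m^2+\bigl(2\mu_{2m}-\mu_y-\mu_{4m-y}\bigr)-2\theta m^2\varsigma^2,\\
T_m(y)=\frac{S_m(y)^2}{(y-1)(n-y)h(y)}\ \ (y\ne0),\quad T_m(0)=0,\quad S_m(y)=E_0+2E_m+E_y .
\end{gather*}
Now fix $p,q\in\cC_n$, and split $K(p,q)=K_A+K_B+K_T$ according to the three terms of \eqref{eq:split}. We shall see that $K_A$ is at most a negative multiple of $\Gamma$. This pays for the errors in the estimates of $K_B$ and $K_T$, and what remains is a polynomial inequality in the ratios $E_x/E_0$.

\medskip\noindent\textbf{Step 1. The size of $E_x$.} We claim that
\begin{equation}\label{eq:size}
E_0\le n\theta_0\Bigl(\frac1{\mu_1}+\frac1{\mu_n}\Bigr),\qquad B_x\le\frac{n\theta_0}2\quad\text{for }x\ge1 .
\end{equation}
Let $t=\ka/\mu_1$. From $\s(1)=0$ and $\theta\ge\theta_0$ we get
\begin{equation}\label{eq:E01}
E_0+tE_1\le\ka\Bigl(\frac1\ka-\frac1{\mu_1}-\theta_0\Bigr)=n\ka h_0(0)=\frac{n\theta_0}{\ka+\mu_1}\Bigl(1+\frac{\mu_1}{\ka+\mu_n}\Bigr).
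\end{equation}
This gives the first bound. The equation $\s(1)=0$ also gives $2\la_*>(1-E_0)/\ka>(1+E_1)/\mu_1$. So $\ell=2\la_*\mu_1$ satisfies $\ell>1+e^{-\ell}$, and hence $\ell>\frac54$. In particular $B_x$ is decreasing for $x\ge1$. Moreover $E_0/E_1=e^{\ell(1-t)}\ge1+(1-t)+(1-t)^2$, so that
\[
(1+t)(E_0+tE_1)\ge(3+t-t^2+t^3)E_1\ge3E_1 .
\]
Since $\ka+\mu_n\ge2\mu_1$, \eqref{eq:E01} now yields $B_1\le n\theta_0/2$.

\medskip\noindent\textbf{Step 2. Two lattice sums.} The eight points $Mq$, $M\in\cR$, form two squares, which may coincide. On each square, $|p-Mq|^2$ takes values $y',y'',4n-y',4n-y''$ with
\[
0\le y'<(2-\sqrt2)n<y''\le2n .
\]
Let $\cY$ be the list, with multiplicity, of those of the eight values which lie in $(0,n)$. We call an entry \emph{low} if it is of type $y'$ and \emph{high} if it is of type $y''$. There are at most two of each kind. Put
\[
\Sigma=\sum_{y\in\cY}\frac{n-2}{(y-1)(n-y)},\qquad
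\chi=\frac1{n-1}\Bigl(\sum_{y\in\cY}\Bigl(\frac1{y-1}+\frac n{n-y}\Bigr)-8\Bigr).
\]
For a low entry we have $n/(n-y)<1+\sqrt2$. So the low entries contribute less than $8$ in total to the sum in $\chi$. We claim that
\begin{equation}\label{eq:sums}
\Sigma\le\frac43,\qquad\chi\le
\begin{cases}0&\text{if }n<25,\\ 1/2&\text{if }25\le n<65,\\ 1&\text{if }n\ge65.\end{cases}
\end{equation}
A term of $\Sigma$ equals $1-(1-\frac1{y-1})(1-\frac1{n-y})$. It is therefore nonincreasing in each of $y-1\ge1$ and $n-y\ge1$.

Suppose that $p,q$ lie in different orbits. Then $n\ge25$, and $y\ge10$, $n-y\ge5$ on $\cY$ by Lemma \ref{lem:lattice}(i). Thus $\Sigma\le4\cdot\frac{13}{45}$, and $(n-1)\chi\le\frac49+2(1+\sqrt2)+\frac{2n}5-8<\frac{n-1}2$.

Suppose that they lie in the same orbit. We may take $q=p=(p_1,p_2)$ with $p_1\ge p_2\ge0$. The square containing $p$ contributes nothing to $\cY$. For the other one, $\{y',y''\}=\{4p_2^2,2(p_1-p_2)^2\}$. If $y''>n$, then $\Sigma\le1$ and $\chi<0$.

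It remains to consider $j:=n-y''>0$. The angle corresponding to $y''$ is then less than $\pi/3$, so $y'>(2-\sqrt3)n$. Hence $p_1>p_2>0$ and $n\ge10$. It follows that $y'\ge4$, $n-y'\ge5$ and $y''\ge6$. Therefore
\[
(n-1)\chi\le\tfrac13+\tfrac15+1+\sqrt2+\frac nj-8<\frac nj-5 .
\]
For $n<25$ this case occurs only for $p=(3,1)$ and $p=(4,2)$, and then $n/j=5$. In general $j=p_1^2-3p_2^2$ or $j=3p_2^2-(p_1-2p_2)^2$, and the second number is never $1$ mod $3$. So $j=1$ forces $p_1^2=3p_2^2+1$. As $n\ge10$, this requires $p_2\ge4$ and $n\ge65$. This proves the bounds for $\chi$. Finally $\Sigma\le\frac7{15}+\frac35$ if $j\ge2$. If $j=1$, then $y'\ge10$ and $\Sigma\le\frac{13}{45}+1$. So \eqref{eq:sums} holds.

\medskip\noindent\textbf{Step 3. The term $K_A$.} The expression $2\mu_{2n}-\mu_{2n(1-\varsigma)}-\mu_{2n(1+\varsigma)}$ is a power series in $\varsigma^2$ with positive coefficients and no constant term. So it is at most $\varsigma^2d(2n)$.

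Since $\mu_x\le\sqrt x\,\mu_1$ for $x\ge1$, we have
\[
\mu_{2n}-\mu_n\ge\frac{\sqrt n}{(1+\sqrt2)\mu_1}\ge\mu_1-\mu_0,
\]
that is $\mu_0+\mu_{2n}\ge\mu_1+\mu_n$. Put $N=8n/3$. Convexity in $\sqrt x$ gives $\mu_0+\mu_n\ge2\mu_1$, $\mu_0+\mu_{4n}\ge2\mu_n$ and $\mu_{2n}+\mu_{4n}\ge2\mu_N$. Hence
\[
2d(n)\le n^2\theta_0,\qquad d(2n)\le2n^2\theta_0\,\mu_1/\mu_N .
\]
Moreover
\[
1-\frac{\mu_1}{\mu_N}=\frac{N-1}{\mu_N^2+\mu_1\mu_N}\ge\frac{N-1}{\frac98\mu_N^2+2\mu_1^2}\ge\frac{\frac52n}{\frac{13}4\mu_n^2}\ge\frac34\eta .
\]
It follows that $A_n(y)\le-\frac32\Gamma\varsigma^2$. The sum of $\epsilon\varsigma^2$ over a square is $1$ if the square contains $p$, and $2$ otherwise. If both squares contain $p$, then $\cY$ is empty. Therefore
\begin{equation}\label{eq:KA}
K_A\le-\tfrac38\Gamma\quad\text{always},\qquad K_A\le-\tfrac9{16}\Gamma\quad\text{if }\cY\ne\emptyset .
\end{equation}

\medskip\noindent\textbf{Step 4. The term $K_B$.} Put
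\[
a=E_1/E_0,\qquad b=E_2/E_0,\qquad c=E_n/E_0 .
\]
By \eqref{eq:size}, $B_x\le\ka E_x+\frac12n\theta_0(1-\ka/\mu_x)$ for $x=0$ and for $x\ge1$. The function $1-\ka/\mu_x$ is increasing and concave. It is at most $\eta$ at $x=2n$, because $\mu_0\mu_{2n}\le\mu_n^2$. So the terms containing it contribute at most $3n\theta_0\eta=3\Gamma/n$ to $K_B$.

It remains to average $\epsilon\,\ka(2E_0+4E_n+E_y+E_{4n-y})$ over each square. If the square contains $p$, the average is at most $\frac14(7+17c)B_0$. If it does not, then $n\ge10$ and $y'\ge2$. Also $y''\ge\frac n2+1$, since $y''$ is an integer larger than $(2-\sqrt2)n$ and $n=10$ or $n\ge13$. As $E_x$ is decreasing and convex, the average is then at most $B_0\bigl(2+4c+\frac12(b+\frac{b+c}2+2c)\bigr)$. In all cases,
\begin{equation}\label{eq:KB}
K_B\le B_0\Bigl(2+\frac34b+\frac{21}4c\Bigr)+\frac3n\Gamma .
\end{equation}

\medskip\noindent\textbf{Step 5. The term $K_T$.} Since $T_n(y)<0$ for $y>n$, we have $K_T\le\frac14\sum_{y\in\cY}T_n(y)$. For $y\ge2$,
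\[
\frac{S_n(y)}{E_0+E_n}=2-\frac{E_0-E_y}{E_0+E_n}\le2-\frac{E_0-E_2}{E_0+E_1}=\frac{S_1(2)}{E_0+E_1},
\]
so $S_n(y)\le\ov S:=\rho S_1(2)$. Write $1/h(y)=1/h(0)+y\Psi(y)$. By \eqref{eq:hprop}, $\Psi$ is positive and nonincreasing, and $\Psi(y)\le1/(\mu_y^2h(y))$. Thus $D(y):=S_n(y)^2\Psi(y)\le\ov D:=\ov S^2\Psi(2)$ on $\cY$, and
\begin{multline*}
K_T-\rho^2T_1(2)\le\Bigl(\frac\Sigma4-1\Bigr)\frac{\ov S^2}{(n-2)h(0)}\\
+\frac1{4(n-1)}\Bigl(\sum_{y\in\cY}\Bigl(\frac1{y-1}+\frac n{n-y}\Bigr)D(y)-8\ov D\Bigr).
\end{multline*}
By \eqref{eq:h} and \eqref{eq:sums}, the first term on the right is at most $-\ka\ov S^2/(3E_0)$. In the second term the low entries have total weight less than $8$. So this term is at most $\frac14\chi_+D^*$, where $\chi_+=\max(\chi,0)$ and $D^*$ is the maximum of $D$ over the high entries ($D^*=0$ if there is none).

Let $y$ be a high entry, and put $r=\mu_1/\mu_n\in[n^{-1/2},1]$. Then $\mu_y\ge\frac34\mu_n$. By \eqref{eq:size} and \eqref{eq:h0},
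\[
S_n(y)\le\frac{n\theta_0}{\mu_n}\Bigl(\frac1r+\frac83\Bigr),\qquad
\theta_0\Psi(y)\le1+\frac{\mu_1\mu_n}{\mu_y(\mu_1+\mu_y+\mu_n)}\le1+\frac45r .
\]
The function $(\frac1r+\frac83)^2(1+\frac45r)$ is decreasing on $(0,1]$. Hence
\[
D^*\le\Gamma\Bigl(1+\frac8{3\sqrt n}\Bigr)^2\Bigl(1+\frac4{5\sqrt n}\Bigr).
\]
This is less than $3\Gamma$ for $n\ge25$, and less than $2\Gamma$ for $n\ge65$.

We now collect the multiples of $\Gamma$, using \eqref{eq:sums}, \eqref{eq:KA} and \eqref{eq:KB}. If $n<25$ or $\cY=\emptyset$, their coefficients add up to at most $-\frac38+\frac3n\le0$. Otherwise they add up to at most $-\frac9{16}+\frac3{25}+\frac38<0$ when $n<65$, and to at most $-\frac9{16}+\frac3{65}+\frac12<0$ when $n\ge65$. We conclude that
\begin{equation}\label{eq:K}
K(p,q)\le\rho^2T_1(2)+B_0\Bigl(2+\frac34b+\frac{21}4c-\frac{\rho^2}3(1+2a+b)^2\Bigr).
\end{equation}

\medskip\noindent\textbf{Step 6. Conclusion.} By \eqref{eq:split},
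\[
4\Lambda=6d(1)+d(2)-5\theta+7B_0+12B_1+4B_2+B_4+4T_1(2)+T_1(4).
\]
The formula for $d$, together with $\mu_0+\mu_2\le2\mu_1$, gives $d(1)\ge\theta_0/2$ and $d(2)\ge2\theta_0$. By \eqref{eq:h0},
\[
12(B_1-\ka E_1)\ge6E_1/\mu_1\ge5(\theta-\theta_0).
\]
Also $T_1(4)>0$. Since $E_x$ is log-convex, $E_4/E_0\ge b^2$ and $b\ge a^2$. Therefore
\[
\Lambda\ge T_1(2)+\tfrac14B_0(7+12a+4b+b^2).
\]
We combine this with \eqref{eq:K}, with $\rho=(1+c)/(1+a)$, and with the identity
\begin{multline*}
3(7+12a+4b+b^2)+4(1+2a+b)^2-(25+9b)(1+a)^2\\
=9(1+b)(b-a^2)+2(a+b)(1-b),
\end{multline*}
whose right-hand side is nonnegative. Since $b\ge c$, we obtain
\[
\frac{12}{B_0}\bigl(\rho^2\Lambda-K(p,q)\bigr)\ge(25+9b)(1+c)^2-24-9b-63c\ge1-13c+43c^2 .
\]
The last polynomial has discriminant $-3$, so it is positive. \qed

\begin{thebibliography}{99}

\bibitem{Boh} R. B\"ohme, \emph{Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme}, Math. Z. 127 (1972), 105--126.

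\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{Cre} R. P. Creedon, \emph{Existence of all Wilton ripples of the Kawahara equation}, arXiv:2411.13508.

\bibitem{DGM} F. De Regibus, M. Grossi and M. Musso, \emph{Bifurcations in isoperimetric problems with nonlocal interactions}, arXiv:2604.19170.

\bibitem{Fall} M. M. Fall, \emph{Periodic patterns for a model involving short-range and long-range interactions}, arXiv:1711.10825; Nonlinear Anal. 175 (2018).

\bibitem{FF} G. Foghem and M. M. Fall, \emph{Delaunay-type interface in a screened model of diblock copolymer melts}, arXiv:2609.01333.

\bibitem{Frank} R. L. Frank, \emph{Non-spherical equilibrium shapes in the liquid drop model}, J. Math. Phys. 60 (2019), 071506.

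\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes, IH\'ES, 1965.

\bibitem{Mur} C. B. Muratov, \emph{Theory of domain patterns in systems with long-range interactions of Coulomb type}, Phys. Rev. E 66 (2002), 066108.

\bibitem{RS} J. Reeder and M. Shinbrot, \emph{On Wilton ripples, II: rigorous results}, Arch. Rational Mech. Anal. 77 (1981), 321--347.

\bibitem{Reg} D. Reggiani, \emph{Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies}, arXiv:2610.08485.

\bibitem{RW} X. Ren and J. Wei, \emph{Wriggled lamellar solutions and their stability in the diblock copolymer problem}, SIAM J. Math. Anal. 37 (2005), 455--489.

\bibitem{TJ} J. F. Toland and M. C. W. Jones, \emph{The bifurcation and secondary bifurcation of capillary-gravity waves}, Proc. Roy. Soc. London Ser. A 399 (1985), 391--417.

\bibitem{Wil} J. R. Wilton, \emph{On ripples}, Phil. Mag. 29 (1915), 688--700.

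\end{thebibliography}

\end{document}
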